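# A short proof of well-posedness, Markov uniqueness and ergodicity for the conservative stochastic Cahn–Hilliard equation on $\mathbb T^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röckner, Yang and Zhu proved that the Wick-renormalised conservative Cahn–Hilliard equation on $\mathbb T^2$ is globally well posed in $H^{-1}$, has restricted Markov uniqueness, and is exponentially ergodic. We derive all three results from one elementary inequality, which says that the renormalised drift is monotone up to a squared logarithm. The proof uses no Besov spaces and no fractional product rules. For well-posedness, the Wick powers enter only through a second-moment estimate. The argument also gives Markov uniqueness without restriction and a locally Lipschitz bound in total variation.

## 1. Introduction

### 1.1 Setting

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ we consider

$$dX=\tfrac12\Delta\big(-\Delta X+{:}X^3{:}\big)\,dt+\operatorname{div}dW, \tag{1}$$

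where $W$ is a cylindrical Wiener process on $L^2(\mathbb T^2;\mathbb R^2)$. The size of the torus affects only constants.

Let $e_k$, $k\in\mathbb Z^2\setminus\{0\}$, be the real trigonometric orthonormal basis of the mean-zero functions, with $-\Delta e_k=\lambda_ke_k$ and $\lambda_k=4\pi^2|k|^2$. Then $\operatorname{div}W=\sum_k\sqrt{\lambda_k}\,\beta_ke_k$, where the $\beta_k$ are independent standard Brownian motions. Write

$$\hat u_k=\langle u,e_k\rangle,\qquad \|u\|_s^2=\langle u,1\rangle^2+\sum_k\lambda_k^s\hat u_k^2,\qquad D(u)=\|u\|_1^2+\|u\|_{L^4}^4 .$$

Thus $\|\cdot\|_s$ is the norm of $H^s$, and $H^s_0$ denotes the mean-zero subspace. We have $\|u\|_0^2\le\|u\|_1\|u\|_{-1}$ and $\|u\|_{-1}\le\|u\|_{L^4}$. Constants $C$ are deterministic and independent of all cutoffs.

Let $Z$ solve $dZ=-\frac12\Delta^2Z\,dt+\operatorname{div}dW$ with $Z(0)=0$. Following Da Prato and Debussche [DD03], one sets $X=Y+Z$, where $Y$ solves the *shifted equation*

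$$\partial_tY=\tfrac12\Delta F(Y),\quad Y(0)=x,\qquad F(u)=-\Delta u+u^3+3u^2Z+3u\,{:}Z^2{:}+{:}Z^3{:}. \tag{2}$$

A *solution* on $[0,T]$ is a map $Y:[0,T]\to H_0^{-1}$ that belongs to

$$\mathcal X=L^2(0,T;H_0^1)\cap L^4([0,T]\times\mathbb T^2)$$

and satisfies $\hat Y_k(t)=\hat x_k-\frac{\lambda_k}2\int_0^t\langle F(Y),e_k\rangle\,ds$ for all $k$ and $t$.

### 1.2 Results

The first theorem is the main theorem of [RYZ] (Theorems 4.3 and 4.4 there). The process $M$ in it is defined in Section 2. It depends only on the noise and satisfies $\mathbb E\int_0^TM^2dt<\infty$.

**Theorem 1.** *Almost surely, for every $x\in H_0^{-1}$ and $T>0$, equation (2) has exactly one solution. It belongs to $C([0,T];H_0^{-1})$, depends continuously on $x$ in that space, and is adapted. Moreover,*

$$\|Y(t)\|_{-1}^2+\frac1{16}\int_0^tD(Y)\,ds\le\|x\|_{-1}^2+C\int_0^tM^2ds,\qquad \|Y(t)\|_{-1}^2\le\frac{16}t+C\int_0^tM^2ds. \tag{3}$$

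The exceptional null set does not depend on $x$, so random initial data are included.

Put $P_tf(x)=\mathbb Ef(Y(t)+Z(t))$. Let $\mu=\mathcal N(0,(-\Delta)^{-1})$ be the mean-zero free field, and let $\nu\propto\exp(-\frac14\langle{:}\phi^4{:},1\rangle)\,\mu$ be the Gibbs measure. Let $\mathcal C$ be the space of $C_b^\infty$ functions of finitely many coordinates $\hat\phi_k$. With $\partial_k=\partial/\partial\hat\phi_k$ and

$$b_k(\phi)=-\tfrac{\lambda_k}2\big(\lambda_k\hat\phi_k+\langle{:}\phi^3{:},e_k\rangle\big),$$

define, for $f,g\in\mathcal C$,

$$Lf=\sum_k\Big(\tfrac{\lambda_k}2\partial_k^2f+b_k\partial_kf\Big),\qquad \mathcal E(f,g)=\sum_k\tfrac{\lambda_k}2\int\partial_kf\,\partial_kg\,d\nu .$$

A *stationary weak solution* of (1) lives on some filtered probability space carrying independent Brownian motions $\beta_k$ for that filtration. It is a formal Fourier series $U(t)$ with continuous adapted coefficients, such that $U(t)$ has law $\nu$ for every $t$ and

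$$d\hat U_k=b_k(U)\,dt+\sqrt{\lambda_k}\,d\beta_k\qquad\text{for all }k. \tag{4}$$

**Theorem 2.**

*(a) $X=Y+Z$ is a continuous strong Markov process in $H_0^{-1}$, and $\nu$ is invariant and reversible for it. Its Dirichlet form is the closure of $(\mathcal E,\mathcal C)$. Started from $\nu$, it is a stationary weak solution.*

*(b) Every stationary weak solution $U$ equals $Y+Z$, where $Z$ is built from its noise and $Y$ solves (2) with $x=U(0)$.*

*(c) $(P_t)$ is the only strongly continuous symmetric sub-Markovian semigroup on $L^2(\nu)$ whose generator extends $(L,\mathcal C)$.*

Let $d_{TV}(\alpha,\alpha')=\sup_A|\alpha(A)-\alpha'(A)|$.

**Theorem 3.** *For $t>0$ and $x,y\in H_0^{-1}$ with $\|x\|_{-1}\le R$,*

$$d_{TV}\big(P_t(x,\cdot),P_t(y,\cdot)\big)^2\le1-\exp\Big(-\frac{C_R\|x-y\|_{-1}^2}{t\wedge1}\Big). \tag{5}$$

*There is $\gamma>0$ such that $\sup_xd_{TV}(P_t(x,\cdot),\nu)\le Ce^{-\gamma t}$ for all $t\geq 0$. In particular $\nu$ is the only invariant probability measure. The spectral gap in $L^2(\nu)$ is at least $\gamma$.*

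### 1.3 Previous work and what is new

Röckner, Yang and Zhu [RYZ] proved these theorems, with two differences. Their Markov uniqueness is restricted to quasi-regular Dirichlet forms (Theorem 5.14 there). In place of (5) they have a Hölder bound (Theorem 6.5 there).

Two recent papers return to well-posedness. Yamazaki [Ya] uses several Da Prato–Debussche steps and fractional energy estimates. Zeng, Fan and Zhang [ZFZ] work in Besov spaces, allow lower-order terms, and prove invariance of $\nu$ by Galerkin approximation. Both papers contain further results, on regularity and on random attractors respectively, which we do not address. For the non-conservative $\Phi^4_2$ dynamics, the stronger property of $L^p$-uniqueness is known [DD20, Na].

The new ingredient here is Lemma 2(a). With the noise cut off at frequency $2^n$, the nonlinearity is an increasing cubic minus a linear term of size $O(n)$. Removing the cutoff changes its coefficients by $O(2^{-n/4})$. The cutoff can therefore be raised until the crudest product estimate controls the error, at only a logarithmic price. This leads to the following simplifications.

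| Step | In [RYZ] | Here |
|---|---|---|
| Wick powers | Continuity in time in Hölder–Besov spaces | A fixed-time bound in $H^{-1/2}$ |
| Energy bound and uniqueness | Separate chains of Besov, fractional Leibniz and interpolation estimates | Lemma 2(a) |
| Identification of the Dirichlet form | Fukushima decomposition and analysis of exceptional sets | Lévy's theorem and a linear energy estimate |
| Ergodicity | Localised Bismut–Elworthy–Li formula and irreducibility of the enhanced noise | One finite-dimensional Girsanov transform |

No result of [RYZ] is used. The Hölder regularity statements that serve there as tools (Section 3 and the regularity clause of Theorem 5.9) are not needed, and we do not reprove them.

Several ideas are borrowed. Playing a logarithmic lower bound against a polynomial rate of convergence is Nelson's argument for the $\Phi^4_2$ measure [Ne]; we apply it pathwise to the drift. Hairer and Rosati [HR] use a solution-dependent frequency cutoff for the Navier–Stokes equations. Identifying stationary solutions through the shifted equation comes from [RZZ, RYZ]. Coupling by change of measure is due to Arnaudon, Thalmaier and Wang [ATW], and was applied to related equations in [GX, Ba]. Deducing uniform mixing from a bound independent of the initial condition follows [TW].

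## 2. The noise

For $n\ge0$ let $\Pi_n$ be the projection onto $E_n=\operatorname{span}\{e_k:0<|k|<2^n\}$, and put

$$c_n=\sum_{0<|k|<2^n}\lambda_k^{-1}\le Cn .$$

In particular $\Pi_0=0$ and $c_0=0$. The Hermite polynomials $\mathsf H_j(a;c)$, $j=1,\dots,4$, are

$$a,\qquad a^2-c,\qquad a^3-3ca,\qquad a^4-6ca^2+3c^2 .$$

For a formal Fourier series $\phi$ put $\phi_n^{(j)}=\mathsf H_j(\Pi_n\phi;c_n)$ and

$$M(\phi)=3+\sum_{n\ge0}2^{n/4}\sum_{j=1}^4\big\|\phi_{n+1}^{(j)}-\phi_n^{(j)}\big\|_{-1/2}+\sum_{n\ge1}n^{-4}\|\Pi_n\phi\|_{L^4}^4 .$$

If $M(\phi)<\infty$, then $\phi_n^{(j)}$ converges in $H^{-1/2}$. We denote the limit by $\phi_\infty^{(j)}$ or ${:}\phi^j{:}$, and we have

$$\big\|\phi_m^{(j)}-\phi_n^{(j)}\big\|_{-1/2}\le2^{-n/4}M(\phi)\quad(n\le m\le\infty),\qquad \|\Pi_n\phi\|_{L^4}^4\le n^4M(\phi). \tag{6}$$

The case $n=0$ gives $\|\phi_m^{(j)}\|_{-1/2}\le M(\phi)$. Where $M(\phi)=\infty$ we set ${:}\phi^j{:}=0$. For $Z(t)$ and for the free field these are the usual Wick powers, which can equally be obtained by mollification.

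Let $Z(\infty)$ denote a sample of $\mu$, and abbreviate $M(t)=M(Z(t))$.

**Lemma 1.** *For $0<t\le\infty$ and $p\ge2$, $\ \|M(t)\|_{L^p(\Omega)}\le Cp^2(1+t^{-1/4})$.*

*Proof.* The coefficients $\hat Z_k(t)$ are independent centred Gaussians with variances $(1-e^{-\lambda_k^2t})/\lambda_k$. So $\Pi_nZ(t)$ has pointwise variance $c_n-d_n$, where $d_n=\sum_{0<|k|<2^n}e^{-\lambda_k^2t}/\lambda_k$.

Put $G_n^j=\mathsf H_j(\Pi_nZ(t);c_n-d_n)$ and $[k]=1+|k|$. By Wick's theorem and Parseval's identity,

$$\mathbb E\|G_{n+1}^j-G_n^j\|_{-1/2}^2\le C\sum_{|k_1|\ge2^n}\ \sum_{k_2,\dots,k_j}[k_1+\dots+k_j]^{-1}\prod_{i=1}^j[k_i]^{-2}.$$

For $0<a<b\le1$ we have $\sum_k[\ell+k]^{-b}[k]^{-2}\le C_{a,b}[\ell]^{-a}$. Indeed, the larger of $[k]$ and $[\ell+k]$ is at least $[\ell]/2$, so the summand is at most $C[\ell]^{-a}\min([k],[\ell+k])^{a-b-2}$. Applying this $j-1$ times, we get

$$\mathbb E\|G_{n+1}^j-G_n^j\|_{-1/2}^2\le C\sum_{|k_1|\ge2^n}[k_1]^{-2-3/4}\le C2^{-3n/4}.$$

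The four functions $Z_n^{(j)}(t)$ are

$$G_n^1,\qquad G_n^2-d_n,\qquad G_n^3-3d_nG_n^1,\qquad G_n^4-6d_nG_n^2+3d_n^2 .$$

Since $e^{-s}\le s^{-1/8}$, we have $d_{n+1}-d_n\le C2^{-n/2}t^{-1/8}$, and hence $d_n\le Ct^{-1/8}$. So $\|Z_{n+1}^{(j)}(t)-Z_n^{(j)}(t)\|_{-1/2}$ has $L^2(\Omega)$-norm at most $C2^{-3n/8}(1+t^{-1/4})$. Also, $\|\Pi_nZ(t)\|_{L^4}^4$ has $L^2(\Omega)$-norm at most $Cc_n^2\le Cn^2$. Summing over $n$ proves the case $p=2$.

For $p>2$, apply Gaussian hypercontractivity to each term: a Hilbert-space-valued polynomial $G$ of degree at most four in Gaussian variables satisfies $\|G\|_{L^p(\Omega)}\le Cp^2\|G\|_{L^2(\Omega)}$. ∎

Theorem 1 needs only the case $p=2$, which gives $M\in L^2(0,T)$ almost surely. We also have

$$\mathbb E\|Z(t)-Z(s)\|_{-1}^2\le C\sum_k\min(\lambda_k^{-2},|t-s|)\le C|t-s|^{1/2}.$$

So the Gaussian process $Z$ is continuous in $H_0^{-1}$ by Kolmogorov's criterion.

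*Remark.* We renormalise with the free-field constants $c_n$, as invariance of $\nu$ requires. Section 3 of [RYZ] also uses the constants $c_n-d_n(t)$. Theorem 1 holds for that choice with the same proof, since Sections 3 and 4 use only (6) and $0\le c_n\le Cn$.

## 3. The key inequality

We need one product estimate:

$$\|uvw\|_{1/2}\le C\|u\|_1\|v\|_1\|w\|_1\qquad(u,v,w\in H^1). \tag{7}$$

To prove it, dualise the Sobolev embedding $H^{1/2}\subset L^4$ to get $L^{4/3}\subset H^{-1/2}$. Hence $\|f\|_{1/2}\le C(\|f\|_{L^{4/3}}+\|\nabla f\|_{L^{4/3}})$. Now use the ordinary Leibniz rule, Hölder's inequality with $\frac34=\frac12+\frac18+\frac18$, and $H^1\subset L^8$.

Fix a time at which $M=M(t)<\infty$, and write $Z_n=\Pi_nZ$. For $0\le m\le\infty$ and $u\in H_0^1$ put

$$F_m(u)=-\Delta u+u^3+3u^2Z_m^{(1)}+3uZ_m^{(2)}+Z_m^{(3)},\qquad N(u)=M^2+D(u)\ge9 .$$

Products are defined by duality, for example $\langle u^2Z,h\rangle=\langle Z,u^2h\rangle$. By (7), $F_m(u)\in H^{-1}$. Note that $F_\infty=F$.

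**Lemma 2.** *For $0\le m\le\infty$ and $u,r,h\in H_0^1$:*

*(a)* $\ \langle F_m(u+r)-F_m(u),r\rangle\ge\frac18D(r)-C\big(\log N(u)\big)^2\,\|r\|_{-1}^2$.

*(b)* $\ \langle F_m(u),u\rangle\ge\frac1{16}D(u)-CM^2$.

*(c)* $\ |\langle F_m(u),h\rangle|\le CN(u)^{1/2}\|h\|_1+CN(u)^{3/4}\|h\|_{L^4}$.

*(d) If $u_n\rightharpoonup u$ in $H_0^1$ along a sequence $n\to\infty$, then $\langle F_n(u_n),e_k\rangle\to\langle F(u),e_k\rangle$ along that sequence, for every $k$.*

*Proof.* (a) For finite $n$,

$$F_n(u)=-\Delta u+(u+Z_n)^3-3c_n(u+Z_n). \tag{8}$$

We have $(a^3-b^3)(a-b)\ge\frac14(a-b)^4$ and $3c_n\|r\|_0^2\le\frac14\|r\|_1^2+9c_n^2\|r\|_{-1}^2$. Therefore

$$\langle F_n(u+r)-F_n(u),r\rangle\ge\tfrac34\|r\|_1^2+\tfrac14\|r\|_{L^4}^4-9c_n^2\|r\|_{-1}^2 . \tag{9}$$

Let $n\le m$ and $\zeta_j=Z_m^{(j)}-Z_n^{(j)}$. Replacing $F_n$ by $F_m$ changes the left side of (9) by $3\langle\zeta_1,(2u+r)r^2\rangle+3\langle\zeta_2,r^2\rangle$. By (6) and (7), this has absolute value at most

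$$C_0\,2^{-n/4}M\,(1+\|u\|_1+\|r\|_1)\,\|r\|_1^2 .$$

Choose $n$ to be the least nonnegative integer such that

$$n=m\qquad\text{or}\qquad C_0\,2^{-n/4}M\,(1+\|u\|_1+\|r\|_1)\le\tfrac14 . \tag{10}$$

In both cases the change is at most $\frac14\|r\|_1^2$, so the left side of (a) is at least $\frac14D(r)-9c_n^2\|r\|_{-1}^2$. Since $n\le C\log N(u)+C\log(1+\|r\|_1)$ and $\log N(u)\geq 1$,

$$9c_n^2\le C\big(\log N(u)\big)^2+\tfrac14\|r\|_1 .$$

Finally, $\frac14\|r\|_1\|r\|_{-1}^2\le\frac18\|r\|_1^2+\frac18\|r\|_{-1}^4\le\frac18D(r)$. This proves (a).

(b) Apply (a) at the base point $0$, where $N(0)=M^2$ and $F_m(0)=Z_m^{(3)}$. This gives

$$\langle F_m(u),u\rangle\ge\tfrac18D(u)-C(\log M)^2\|u\|_{L^4}^2-M\|u\|_1 .$$

Young's inequality yields (b).

(c) Choose $n$ by (10) with $r=0$, and write $N=N(u)$. By (6), (7) and (10),

$$|\langle F_m(u)-F_n(u),h\rangle|\le C(1+\|u\|_1)\|h\|_1\le CN^{1/2}\|h\|_1 .$$

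Since $n\le C\log N$ and $M\le N^{1/2}$, we have $\|Z_n\|_{L^4}^4\le n^4M\le CN$ and $c_n\le CN^{1/2}$. Hence $\|u+Z_n\|_{L^4}\le CN^{1/4}$. Hölder's inequality in (8) now bounds $\langle F_n(u),h\rangle$ as claimed.

(d) By Rellich's theorem $u_n\to u$ in $L^4$. This handles the terms $-\Delta u_n$ and $u_n^3$. For $i=0,1,2$, the products $u_n^ie_k$ converge to $u^ie_k$ in $L^2$ and are bounded in $H^{1/2}$ by (7). So they converge weakly in $H^{1/2}$. They are paired with $Z_n^{(3-i)}$, which converges strongly in $H^{-1/2}$. ∎

## 4. Proof of Theorem 1

Fix a realisation for which $Z$ is continuous and $M\in L^2(0,T)$ for every $T$.

**The energy identity.** Let $(r,G)$ be either $(Y,F(Y))$ for a solution $Y$, or the difference of two such pairs. We claim that $r\in C([0,T];H_0^{-1})$ and

$$\|r(t)\|_{-1}^2=\|r(0)\|_{-1}^2-\int_0^t\langle G,r\rangle\,ds . \tag{11}$$

For any solution $Y$ we have $N(Y)\in L^1(0,T)$. So Lemma 2(c) and Hölder's inequality give a finite $A$ with $\int_0^T|\langle G,h\rangle|\,ds\le A\|h\|_{\mathcal X}$ for all $h\in\mathcal X$.

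Let $S_j$ be the spatial Fejér means. They are contractions on $\mathcal X$ and on $H_0^{-1}$, and converge strongly to the identity on both. For $S=S_j$ or $S=S_i-S_j$ only finitely many coordinates are involved, so

$$\|Sr(t)\|_{-1}^2=\|Sr(0)\|_{-1}^2-\int_0^t\langle G,S^2r\rangle\,ds .$$

The choice $S=S_i-S_j$ shows that $(S_jr)$ is Cauchy in $C([0,T];H_0^{-1})$. The choice $S=S_j$ gives (11) in the limit.

**Uniqueness and continuous dependence.** Let $Y,\tilde Y$ be solutions with data $x,\tilde x$. By (11), Lemma 2(a) and Gronwall's lemma,

$$\|\tilde Y(t)-Y(t)\|_{-1}^2\le\|\tilde x-x\|_{-1}^2\,\exp\Big(C\int_0^t\big(\log N(Y)\big)^2ds\Big).$$

The integral is finite because $N(Y)\in L^1(0,T)$.

**The bounds (3).** By (11) and Lemma 2(b), $y=\|Y\|_{-1}^2$ satisfies $y'+\frac1{16}D(Y)\le CM^2$. Integrating gives the first bound.

Since $D(Y)\ge y^2$, the function $w=y-C\int_0^tM^2ds$ satisfies $w'\le-y^2/16$. If $w(t)>0$, then $0<w\le y$ on $[0,t]$. Hence $(1/w)'\ge1/16$ there, and $w(t)\le16/t$. This gives the second bound.

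**Existence.** Take any $x_n\in E_n$ with $x_n\rightharpoonup x$ in $H_0^{-1}$, for example $x_n=\Pi_nx$. In $E_n$ solve the ordinary differential equation

$$Y_n'=\tfrac12\Delta\Pi_nF_n(Y_n),\qquad Y_n(0)=x_n .$$

Here $\frac d{dt}\|Y_n\|_{-1}^2=-\langle F_n(Y_n),Y_n\rangle$. By Lemma 2(b), $Y_n$ is global and satisfies (3) with $x_n$ in place of $x$. So $N(Y_n)$ is bounded in $L^1(0,T)$. By Lemma 2(c), $\langle F_n(Y_n),e_k\rangle$ is bounded in $L^{4/3}(0,T)$ for each $k$.

Each coordinate of $Y_n$ is therefore bounded and equicontinuous. By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence satisfies $Y_n(t)\rightharpoonup Y(t)$ in $H_0^{-1}$ for every $t$. Lower semicontinuity of $D$ and Fatou's lemma give $Y\in\mathcal X$.

Put $g_n=\langle F_n(Y_n)-F(Y),e_k\rangle$. For each $R$, Lemma 2(d) shows that $g_n\mathbf 1_{\{\|Y_n\|_1\le R\}}\to0$ at almost every time. The set of times where $\|Y_n\|_1>R$ has measure $O(R^{-2})$, uniformly in $n$. Thus $g_n\to0$ in measure. Being bounded in $L^{4/3}$, it tends to $0$ in $L^1(0,T)$. Hence $Y$ solves (2).

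By uniqueness the whole sequence converges:

$$x_n\rightharpoonup x\quad\Longrightarrow\quad Y_n(t)\rightharpoonup Y(t)\ \text{ in }H_0^{-1}\text{ for every }t. \tag{12}$$

In particular $Y(t)$ is a measurable function of $x$ and of the noise up to time $t$. ∎

## 5. Proof of Theorem 2

From now on we use a consequence of Lemma 1. If $\xi\ge1$ and $\|\xi\|_{L^p}=O(p^4)$, then expanding the exponential shows that $\mathbb E\exp(\xi^{1/5})<\infty$. Hence

$$\mathbb E\exp\big(a(\log\xi)^2\big)<\infty\qquad\text{for every }a>0. \tag{13}$$

This applies to $\xi=M(\phi)$ under $\mu$. By Minkowski's inequality it also applies to $\xi=R^2+\int_0^1M^2dt$, for any constant $R$.

**Step 1: the Markov property.** The process $X_n=Y_n+Z_n$ solves the equation

$$dX_n=A_n(X_n)\,dt+dB_n,\qquad A_n(\phi)=\tfrac12\Delta\Pi_n(-\Delta\phi+\phi^3-3c_n\phi), \tag{14}$$

where $B_n=\Pi_n\operatorname{div}W$ is a standard Brownian motion in the Euclidean space $(E_n,\|\cdot\|_{-1})$. So $X_n$ is Markov. Call its semigroup $P_t^n$. By (12),

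$$P_t^nf(x_n)\to P_tf(x)\qquad\text{whenever }f\in\mathcal C\text{ and }x_n\rightharpoonup x. \tag{15}$$

Using (12) and (15), we let $n\to\infty$ in $\mathbb E[f(X_n(s+t))\mid\mathcal F_s]=P_t^nf(X_n(s))$ and find that $X$ is Markov. By Theorem 1, $X$ has continuous paths and $P_t$ preserves $C_b(H_0^{-1})$. So $X$ is strong Markov.

**Step 2: the measure and the form.** Let $V_m=\frac14\langle\phi_m^{(4)},1\rangle$ for $m\le\infty$. Since $\mathsf H_4(a;c)\ge-6c^2$, we have $V_n\ge-\frac32c_n^2$. Applying (6) with $n=\min(m,\lceil4\log_2M(\phi)\rceil)$ gives Nelson's bound

$$V_m\ge-C\big(\log M(\phi)\big)^2 .$$

By (13), $\sup_me^{-V_m}$ lies in $L^p(\mu)$ for every $p<\infty$. Thus $\nu$ is well defined, and $M(\phi)$ has all moments under $\nu$. So do $\hat\phi_k$ and $b_k$, which are bounded in absolute value by $C_kM(\phi)$.

For $f\in\mathcal C$ and $2^n>|k|$, Gaussian integration by parts gives

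$$\int\partial_kf\,e^{-V_n}d\mu=\int f\,\big(\lambda_k\hat\phi_k+\langle\phi_n^{(3)},e_k\rangle\big)e^{-V_n}d\mu .$$

By dominated convergence, $\frac{\lambda_k}2\int\partial_kf\,d\nu=-\int b_kf\,d\nu$. Hence $\mathcal E(f,g)=-\int g\,Lf\,d\nu$ on $\mathcal C$, and $\mathcal E$ is closable. By the chain rule its closure is a Dirichlet form [MR, Chapter I]. The semigroup of this form is symmetric and sub-Markovian, and its generator extends $L$.

**Step 3: proof of (b).** Suppose that $u\in H_0^1$ and that $M(Z(t))$ and $M(u+Z(t))$ are finite. Apply Lemma 2(d) to $u_n=\Pi_nu$ and use (8). This gives

$$\langle F(u),e_k\rangle=\big\langle-\Delta u+{:}(u+Z(t))^3{:},\,e_k\big\rangle . \tag{16}$$

Let $U$ be a stationary weak solution, and put $v=U-Z$ and $g={:}U^3{:}$. Since $U(t)$ has law $\nu$, almost surely $M(U(\cdot))\in L^2(0,T)$ and $U(0)\in H^{-1/2}$. In particular $g\in L^2(0,T;H^{-1/2})$.

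By (4), $\hat v_k'=-\frac12\lambda_k^2\hat v_k-\frac12\lambda_k\hat g_k$. Multiply by $2\lambda_k^{-1/2}\hat v_k$, use Young's inequality, integrate, and sum over $k$:

$$\|v(t)\|_{-1/2}^2+\frac12\int_0^t\|v\|_{3/2}^2\,ds\le\|U(0)\|_{-1/2}^2+\frac12\int_0^t\|g\|_{-1/2}^2\,ds .$$

Since $\|v\|_{L^4}^4\le C\|v\|_{1/2}^4\le C\|v\|_{-1/2}^2\|v\|_{3/2}^2$, it follows that $v\in\mathcal X$. By (16), $v$ solves (2). Theorem 1 now gives (b).

As $U(0)$ is independent of the noise, we also obtain, for bounded measurable $f$,

$$\mathbb E[f(U(t))\mid U(0)]=P_tf(U(0)). \tag{17}$$

**Step 4: proof of (c) and (a).** Let $(T_t)$ be any semigroup as in (c). We show that it comes from a stationary weak solution.

Since $L1=0$, we have $T_t1=1$, and $\nu$ is invariant by symmetry. As $H_0^{-1}$ is Polish, each $T_t$ is represented by a probability kernel. Kolmogorov's extension theorem gives a stationary process $U$ with marginals $\nu$ such that

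$$\mathbb E[f(U(s+t))\mid U(s'),\,s'\le s]=T_tf(U(s))\qquad(f\in L^2(\nu)).$$

Let $q$ be a polynomial in finitely many coordinates. Multiply it by smooth cutoffs $\chi(\cdot/R)$ in those coordinates and let $R\to\infty$. By the moment bounds of Step 2, the products converge in the graph norm of $L$. Hence

$$T_tq-q=\int_0^tT_sLq\,ds . \tag{18}$$

Fix $k$ and put $\delta_t=\hat U_k(t)-\hat U_k(0)$. Expanding $\delta_t^4$ and applying (18) to the powers of $\hat\phi_k$ gives

$$\mathbb E\delta_t^4=\int_0^t\mathbb E\big[4\delta_s^3\,b_k(U(s))+6\lambda_k\delta_s^2\big]\,ds .$$

The function $a(t)=\sup_{s\le t}\|\delta_s\|_{L^4(\Omega)}$ is bounded, by stationarity. Hölder's inequality therefore gives $a^4\le C_kt(a^3+a^2)\le C_k'ta^2$. So $\mathbb E\delta_t^4\le(C_k't)^2$. By Kolmogorov's criterion we may take every coordinate of $U$ to be continuous.

By (18) and the Markov property, $q(U(t))-\int_0^tLq(U)\,ds$ is a martingale. Taking $q=\hat\phi_k$ and $q=\hat\phi_k\hat\phi_l$ shows that the processes

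$$\beta_k(t)=\lambda_k^{-1/2}\Big(\hat U_k(t)-\hat U_k(0)-\int_0^tb_k(U)\,ds\Big)$$

are continuous martingales with covariations $t\,\mathbf 1_{k=l}$. By Lévy's theorem they are independent Brownian motions. So $U$ is a stationary weak solution, and (17) gives $T_t=P_t$ on $L^2(\nu)$.

Step 2 provides one such semigroup, namely that of the closure of $\mathcal E$. This proves (c), identifies the Dirichlet form of $X$, and shows that $\nu$ is invariant and reversible. Finally, if $X(0)$ has law $\nu$ then so does $X(t)$, and (16) turns (2) into (4). This completes (a). ∎

**The formulation in [RYZ].** There a weak solution is a continuous strong Markov process on $E=H_0^{-1-s_0}$, with $s_0>0$ small, that satisfies (4) from $\nu$-almost every starting point. Uniqueness is stated up to *$\nu$-equivalence*: the transition functions agree on a Borel set of full measure that neither process leaves.

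Our $X$ is such a process once the points of $E\setminus H_0^{-1}$ are made absorbing. By (17), every such process with invariant measure $\nu$ is associated with the closure of $\mathcal E$. As in [RYZ], two general facts then give $\nu$-equivalence.

- If a Dirichlet form on a metrisable Lusin space has an associated right process, then it is quasi-regular and the process is properly associated with it [MR, Theorem IV.6.7].
- Two right processes properly associated with the same quasi-regular Dirichlet form on $L^2(\nu)$ are $\nu$-equivalent [MR, Theorem IV.6.4].

In particular the diffusion built from $\mathcal E$ in [RYZ] is $\nu$-equivalent to $X$. The larger class of cylinder functions used there gives the same closed form, as one sees by approximating the test directions by trigonometric polynomials. Restricted Markov uniqueness is the special case of (c) in which the competing form is quasi-regular.

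## 6. Proof of Theorem 3

**Proof of (5).** Markov kernels contract $d_{TV}$, so it suffices to treat a time $T\le1$. Let $X_n=Y_n+Z_n$ solve (14) from $\Pi_nx$. On $[0,T)$ solve the random ordinary differential equation

$$r'=A_n(X_n+r)-A_n(X_n)-h,\qquad h=\frac r{T-t},\qquad r(0)=\Pi_n(y-x).$$

Then $(T-t)h'=A_n(X_n+r)-A_n(X_n)$. By Lemma 2(a) and (9),

$$\frac d{dt}\|h\|_{-1}^2=-\frac{\langle F_n(Y_n+r)-F_n(Y_n),r\rangle}{(T-t)^2}\le\min\Big\{C\big(\log N(Y_n)\big)^2,\ 9c_n^2\Big\}\,\|h\|_{-1}^2 . \tag{19}$$

The second bound shows that the adapted process $h$ exists on $[0,T)$ and is bounded by a deterministic constant. In particular $r(t)\to0$ as $t\to T$.

By Girsanov's theorem, $B_n-\int_0^\cdot h\,ds$ is a Brownian motion under $\rho\,d\mathbb P$, where

$$\rho=\exp\Big(\int_0^T\langle h,dB_n\rangle_{-1}-\frac12\int_0^T\|h\|_{-1}^2\,dt\Big).$$

The process $X_n+r$ solves (14) with this Brownian motion. It starts at $\Pi_ny$ and ends at $X_n(T)$. Hence $P_T^nf(\Pi_ny)=\mathbb E[\rho f(X_n(T))]$. For $0\le f\le1$, the Cauchy–Schwarz and Jensen inequalities give the Bretagnolle–Huber bound

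$$|P_T^nf(\Pi_nx)-P_T^nf(\Pi_ny)|^2\le\big(\tfrac12\mathbb E|1-\rho|\big)^2\le1-(\mathbb E\sqrt\rho)^2\le1-e^{\mathbb E\log\rho}. \tag{20}$$

It remains to bound $-\mathbb E\log\rho=\frac12\mathbb E\int_0^T\|h\|_{-1}^2dt$ uniformly in $n$. The function $(\log s)^2$ is concave for $s\ge e$. So Jensen's inequality and (3) give

$$\int_0^1\big(\log N(Y_n)\big)^2dt\le\Big(\log\int_0^1N(Y_n)\,dt\Big)^2\le C(\log\xi)^2,\qquad \xi=R^2+\int_0^1M^2dt .$$

By the first bound in (19) and by (13),

$$-\mathbb E\log\rho\le\frac{\|x-y\|_{-1}^2}{2T}\,\mathbb E\,e^{C(\log\xi)^2}\le\frac{C_R\|x-y\|_{-1}^2}T .$$

Insert this in (20) with $f\in\mathcal C$, and let $n\to\infty$ using (15). Functions in $\mathcal C$ with values in $[0,1]$ approximate any indicator in $L^1$ of any finite Borel measure. They therefore determine $d_{TV}$, and (5) follows.

**Exponential convergence.** By the second bound in (3), $\sup_x\mathbb E\|X(1)\|_{-1}^2<\infty$. So some ball in $H_0^{-1}$ has $P_1(x,\cdot)$-measure at least $\frac12$ for every $x$. By (5) there is $\delta\in(0,1)$ such that $d_{TV}(P_1(x',\cdot),P_1(y',\cdot))\le1-\delta$ for all $x',y'$ in this ball. Hence, for all $x$ and $y$,

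$$d_{TV}\big(P_2(x,\cdot),P_2(y,\cdot)\big)\le\iint d_{TV}\big(P_1(x',\cdot),P_1(y',\cdot)\big)\,P_1(x,dx')\,P_1(y,dy')\le1-\frac\delta4 .$$

Thus $P_2$ contracts $d_{TV}$ between probability measures by the factor $e^{-2\gamma}:=1-\delta/4$. Since $\nu$ is invariant,

$$\sup_xd_{TV}(P_t(x,\cdot),\nu)\le e^{-2\gamma\lfloor t/2\rfloor}\le Ce^{-\gamma t}.$$

**Spectral gap.** If $f$ is bounded and $\int f\,d\nu=0$, the last bound gives $\|P_tf\|_{L^2(\nu)}\le C\|f\|_\infty e^{-\gamma t}$ for all $t$. The generator is self-adjoint, so the spectral measure of $f$ is carried by $(-\infty,-\gamma]$. Hence $\|P_tf\|_{L^2(\nu)}\le e^{-\gamma t}\|f\|_{L^2(\nu)}$. By density this holds for every mean-zero $f\in L^2(\nu)$. ∎
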